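\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\Hom{\mathsf{Hom}}
\def\lhom{\mathsf{\underline{Hom}}}
\def\Ext{\mathsf{Ext}}
\def\Ker{\operatorname{\mathsf{Ker}}}
\def\syz{\mathsf{\Omega}}
\def\cm{\mathsf{CM}}
\def\lcm{\mathsf{\underline{CM}}}
\def\db{\mathsf{D^b}}
\def\ds{\mathsf{D_{sg}}}
\def\kb{\mathsf{K^b}}
\def\proj{\operatorname{\mathsf{proj}}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\gp{\operatorname{\mathsf{Gproj}}}
\def\lgp{\operatorname{\mathsf{\underline{Gproj}}}}
\def\codim{\operatorname{\mathsf{codim}}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\X{\mathcal{X}}
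\def\Y{\mathcal{Y}}
\def\F{\mathsf{F}}
\def\h{\mathsf{h}}
\def\HH{\mathsf{H}}
\def\n{\mathfrak{n}}
\def\g{\mathbf{G}}
\def\aone{\mathsf{A}_1}

\begin{document}
\title[Singular equivalence and regularity]{Short proofs of singular equivalence and regularity\\ theorems for resolving subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a quasi-resolving subcategory whose $n$th syzygies form a class of Gorenstein projective objects closed under cosyzygies.
Matsui and Takahashi proved that the stable category $\underline\X$ is Gorenstein of dimension at most $3n$ and is singularly equivalent to its Gorenstein projective part.
They went on to characterize the singularities of type $(\aone)$ by the regularity of such stable categories.
We give short proofs of both theorems in full generality.
The first is deduced from a classical formula for syzygies of functors and Yoneda's lemma.
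For the second we differentiate a matrix factorization, which replaces the classifications of resolving subcategories, of Gorenstein rings of finite representation type, and of their Auslander--Reiten quivers.
\end{abstract}
\maketitle

\section{Introduction}\label{sect1}

Since the work of Buchweitz \cite{B}, modules of infinite projective dimension over a ring have been studied through a triangulated category, the singularity category of the ring.
Auslander's theory of coherent functors \cite{Au} lets one replace the ring by an additive category $\C$ with pseudokernels.
The finitely presented contravariant additive functors from $\C$ to abelian groups form an abelian category $\mod\C$, and one puts
$$
\ds(\C)=\db(\mod\C)/\kb(\proj(\mod\C)).
$$
A {\em singular equivalence} between $\C$ and $\C'$ is a triangle equivalence $\ds(\C)\cong\ds(\C')$.
If the projective dimension is finite on all of $\mod\C$, then $\C$ is called {\em regular}; if the Gorenstein projective dimension is, then $\C$ is called {\em Gorenstein}.
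The words {\em of dimension at most $n$} are added when the dimension in question is bounded by $n$.

The categories $\C$ that concern us come from an abelian category $\A$ with enough projectives.
A subcategory $\X\supseteq\proj\A$ is {\em quasi-resolving} if finite direct sums and kernels of epimorphisms of objects of $\X$ stay in $\X$.
It is {\em resolving} if direct summands and extensions do as well.
Write $\underline\X=\X/\proj\A$ for its stable category, $\syz^n\X$ for the class of $n$th syzygies of its objects, and $\gp\A$ for the category of Gorenstein projective objects.
One says that $\X$ satisfies $(\g_n)$ when $\syz^n\X\subseteq\gp\A$ and cosyzygies of objects of $\syz^n\X$ lie in $\syz^n\X$.

Building on work of Auslander and Reiten \cite{AR} and of Yoshino \cite{Y2}, Matsui and Takahashi obtained the following two results \cite[Theorems 1.4 and 1.5]{MT}.

\begin{thm}[Matsui--Takahashi]\label{A}
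Suppose that a quasi-resolving subcategory $\X$ of $\A$ satisfies $(\g_n)$, and put $\Y=\X\cap\gp\A$.
Then $\Y=\syz^n\X$, and the following hold.
\begin{enumerate}[\rm(1)]
\item
The category $\underline\X$ is Gorenstein of dimension at most $3n$, and $\ds(\underline\X)\cong\lgp(\mod\underline\X)$ as triangulated categories.
\item
The subcategory $\Y\subseteq\gp\A$ is Frobenius, and the subcategory $\underline\Y\subseteq\lgp\A$ is triangulated.
\item
The category $\underline\Y$ is Gorenstein of dimension at most $0$, and $\ds(\underline\Y)\cong\underline{\mod\underline\Y}$ as triangulated categories.
\item
There is a singular equivalence between $\underline\X$ and $\underline\Y$.
\end{enumerate}
\end{thm}

\begin{thm}[Matsui--Takahashi]\label{B}
Let $R$ be a complete local ring of dimension $d$ which is not regular, and whose residue field $k$ is algebraically closed of characteristic zero.
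The four conditions below are equivalent.
\begin{enumerate}[\rm(1)]
\item
The ring $R$ is Gorenstein and the category $\lcm(R)$ is regular.
\item
The ring $R$ is a complete intersection, and all resolving subcategories of $\mod R$ have regular stable categories.
\item
The ring $R$ is a complete intersection, and some module of maximal complexity lies in a resolving subcategory of $\mod R$ with regular stable category.
\item
The ring $R$ is an $(\aone)$-singularity: $R\cong k[[x_0,\dots,x_d]]/(x_0^2+\cdots+x_d^2)$.
\end{enumerate}
They imply that $\mod\lcm(R)$ has global dimension $0$.
\end{thm}

Our purpose is to simplify the proofs of both theorems.

In \cite{MT}, Theorem \ref{A}(4) is proved by studying the restriction functor from $\underline\X$-modules to $\underline\Y$-modules, with fullness and faithfulness on stable categories checked by diagram chases.
Ogawa \cite{O} gave a second proof of (4), as a special case of a more general theorem.
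He constructs Auslander--Buchweitz approximations, realizes $\mod\underline\Y$ as a Serre quotient of $\mod\underline\X$, passes to derived categories by a theorem of Miyachi, and shows that the modules killed by restriction have finite projective dimension.

We go in the opposite direction.
A morphism of $\underline\Y$ presents both a $\underline\Y$-module and an $\underline\X$-module, and we send the former to the latter.
By Yoneda's lemma this is fully faithful before one passes to stable categories, and the classical projective resolution of Auslander and Reiten supplies the density.
No approximations or quotients of abelian categories are needed.
The closest earlier work is that of Hafezi \cite[\S4]{Haf}.
For certain contravariantly finite subcategories $\X$ of modules over an artin algebra, he obtains an exact fully faithful functor $\mod\underline\Y\to\gp(\mod\underline\X)$ from a classification of Gorenstein projective functors by their minimal resolutions.
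So an embedding in this direction is not a new idea.
The point here is that it can be had in a few lines for any $\A$, and that Theorem \ref{A} follows from it.

The original proof of Theorem \ref{B} uses Theorem \ref{A} and the following results:
\begin{itemize}
\item
the classification of resolving subcategories of MCM modules over a hypersurface;
\item
the closedness of such subcategories under cosyzygies over a complete intersection;
\item
the classification of contravariantly finite resolving subcategories over a Gorenstein ring;
\item
the theorem that Gorenstein rings of finite CM-representation type are simple singularities;
\item
the list of the Auslander--Reiten quivers of all simple singularities.
\end{itemize}
Our proof uses none of these, nor Theorem \ref{A}.
Regularity forces nonzero stable morphisms between indecomposable MCM modules to be invertible, and standard facts on free resolutions then show that $R$ is a hypersurface.
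If the quadratic part of its equation were degenerate, then a partial derivative of a matrix factorization would yield a morphism that is neither zero nor invertible.
This computation, Proposition \ref{hess}, is the main new step.

Section \ref{sect2} contains the general facts we use and the formula for syzygies on which both proofs rest.
Theorem \ref{A} is proved in Section \ref{sect3}, and Theorem \ref{B} in Section \ref{sect4}.
No result of \cite{MT}, \cite{O} or \cite{Haf} is assumed.

\begin{conv}
Subcategories are strictly full, and $\A$ always denotes an abelian category with enough projectives.
Local rings $R$ are commutative and noetherian, and $R$-modules are finitely generated.
We write MCM for maximal Cohen--Macaulay, $\cm(R)$ for the category of MCM modules, and $\lcm(R)$ for its stable category.
\end{conv}

\section{Syzygies of modules over stable categories}\label{sect2}

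The aim of this section is to compute the syzygies of a module over a stable category.
The material is classical.
We first record the general facts that will be quoted.
Recall that the Gorenstein projective objects are the cokernels of the differentials of {\em complete resolutions}, that is, of exact complexes of projectives which remain exact under $\Hom_\A(-,Q)$ for every projective $Q$.

\begin{rem}\label{std}
\begin{enumerate}[(1)]
\item
The syzygy $\syz$ is an endofunctor of $\underline\A$, and $M\cong N$ in $\underline\A$ if and only if $M\oplus P\cong N\oplus Q$ for some projectives $P,Q$.
A quasi-resolving subcategory $\X$ is therefore closed under stable isomorphism, because $M$ is the kernel of $M\oplus P\to P$.
Adding a projective summand to the source, one can represent any morphism of $\underline\X$, up to isomorphism, by an epimorphism in $\A$.
Its kernel lies in $\X$.
\item
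The subcategory $\gp\A$ is quasi-resolving and closed under extensions, and it is a Frobenius category whose projective-injective objects are those of $\proj\A$ \cite[Proposition 2.13]{Be}.
The stable category of a Frobenius category is triangulated, with the cosyzygy $\syz^{-1}$ as shift.
Up to isomorphism, its exact triangles are those induced by short exact sequences.
An exact functor of Frobenius categories that preserves projectives induces a triangle functor \cite[Chapter I, \S2]{Ha}.
\item
Let $G\in\gp\A$ and $M\in\A$.
Since $\Ext_\A^1(G,\proj\A)=0$, the long exact sequences of $\Ext$ give isomorphisms, natural in $G$,
$$
\lhom_\A(\syz G,M)\cong\Ext_\A^1(G,M),\qquad
\lhom_\A(G,M)\cong\Ext_\A^1(G,\syz M)\cong\lhom_\A(\syz G,\syz M).
$$
\item
If the Gorenstein projective dimension is bounded on $\A$, then $\lgp\A$ is triangle equivalent to $\db(\A)/\kb(\proj\A)$.
This is Buchweitz's theorem in the form given by Beligiannis \cite[Corollary 4.13]{Be}.
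\item
If an additive category $\C$ has pseudokernels, then $\mod\C$ is abelian, exactness in it is tested objectwise, and its projective objects are the direct summands of representable functors \cite{F1}.
\end{enumerate}
\end{rem}

We shall refer to a module by a morphism that presents it.

\begin{dfn}
Let $\X$ be a quasi-resolving subcategory of $\A$.
For $M\in\X$ put $\h_M=\lhom_\A(-,M)|_{\underline\X}$.
For a morphism $f:B\to C$ of $\underline\X$, let $\F_\X(f)$ be the cokernel of $\h_f:\h_B\to\h_C$.
By Yoneda's lemma, every object of $\mod\underline\X$ has this form up to isomorphism.
\end{dfn}

The next two statements go back to Auslander and Reiten \cite{AR}; see also \cite{Y2} and \cite[\S2]{MT}.

\begin{lem}\label{exact}
Let $0\to A\xrightarrow{g}B\xrightarrow{f}C\to0$ be exact in $\A$, and let $W\in\A$.
\begin{enumerate}[\rm(1)]
\item
The morphisms $\syz^ig$ and $\syz^if$ fit into an exact sequence, natural in $W$,
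$$
\cdots\to\lhom_\A(W,\syz B)\to\lhom_\A(W,\syz C)\to\lhom_\A(W,A)\to\lhom_\A(W,B)\to\lhom_\A(W,C).
$$
\item
If $C\in\gp\A$, then $\lhom_\A(C,W)\to\lhom_\A(B,W)\to\lhom_\A(A,W)$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply $\Hom_\A(W,-)$ to an augmented projective resolution $\cdots\to P_1\to P_0\to M$, with $M$ in degree $0$, and call the result $K_M$.
Its cycles of degree $i$ are the morphisms $W\to\syz^iM$, and its boundaries are those that lift to $P_i$.
Thus $\HH_i(K_M)=\lhom_\A(W,\syz^iM)$.
The horseshoe lemma gives an exact sequence $0\to K_A\to K_B\to K_C$ whose last map is surjective in positive degrees.
The image $K$ of that map satisfies $\HH_i(K)=\HH_i(K_C)$ for $i>0$ and $\HH_0(K)\subseteq\HH_0(K_C)$.
Now take the homology sequence of $0\to K_A\to K_B\to K\to0$.

(2) Let $u:B\to W$ be such that $ug$ factors as $A\xrightarrow{a}P\xrightarrow{b}W$ with $P$ projective.
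As $\Ext_\A^1(C,P)=0$, we have $a=cg$ for some $c:B\to P$.
Then $u-bc$ factors through $f$, and it equals $u$ in $\underline\A$.
\end{proof}

\begin{prop}\label{syz}
Let $\X$ be a quasi-resolving subcategory of $\A$.
Then $\mod\underline\X$ is abelian with enough projectives.
For every morphism $f$ of $\underline\X$ and every $i\ge0$, the module $\F_\X(\syz^if)$ is a $(3i)$th syzygy of $\F_\X(f)$.
\end{prop}

\begin{proof}
Represent $f$ by an epimorphism $B\to C$ with kernel $A\in\X$.
Lemma \ref{exact}(1) gives an exact sequence
$$
\cdots\to\h_{\syz A}\to\h_{\syz B}\xrightarrow{\h_{\syz f}}\h_{\syz C}\to\h_A\to\h_B\xrightarrow{\h_f}\h_C\to\F_\X(f)\to0.
$$
So $A\to B$ is a pseudokernel of $f$, and Remark \ref{std}(5) applies.
The sequence is a projective resolution whose differential from degree $3i+1$ to degree $3i$ is $\h_{\syz^if}$.
\end{proof}

\section{Gorensteinness and singular equivalence}\label{sect3}

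This section proves Theorem \ref{A}.
Fix a quasi-resolving subcategory $\X$ satisfying $(\g_n)$, and put $\Y=\X\cap\gp\A$.
As an intersection of quasi-resolving subcategories, $\Y$ is quasi-resolving.
We start with its other closure properties.

\begin{lem}\label{Y}
One has $\Y=\syz^n\X$, and $\Y$ satisfies $(\g_0)$.
Moreover, $\underline\Y$ is a triangulated subcategory of $\lgp\A$, and $\Y$ is a Frobenius subcategory of $\gp\A$ with the same projective objects.
\end{lem}

\begin{proof}
Clearly $\syz^n\X\subseteq\Y$.
For $M\in\Y$ and $i\ge0$, the object $\syz^{-i}M$ is stably isomorphic to $\syz^{-i-n}(\syz^nM)\in\syz^n\X$, so it lies in $\Y$.
Hence $\Y$ satisfies $(\g_0)$.
Also $M$, being an $n$th syzygy of $\syz^{-n}M$, lies in $\syz^n\X$.

By Remark \ref{std}(1), every morphism $B\to C$ of $\underline\Y$ fits into an exact triangle $A\to B\to C\to\syz^{-1}A$ with $A\in\Y$.
As $\underline\Y$ is closed under isomorphism and $\syz^{\pm1}$, it is a triangulated subcategory.
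In particular $\Y$ is closed under extensions.
Since it contains $\proj\A$ and is closed under $\syz^{\pm1}$, it is Frobenius with projective-injective objects $\proj\A$.
\end{proof}

Next we embed $\mod\underline\Y$ into $\mod\underline\X$.
The first assertion below is shown by unrolling a triangle, a device of Freyd \cite{F2} that also underlies \cite[Theorem 3.11]{MT}.

\begin{prop}\label{embed}
\begin{enumerate}[\rm(1)]
\item
For each morphism $f$ of $\underline\Y$, the object $\F_\X(f)$ of $\mod\underline\X$ is Gorenstein projective.
\item
There is an exact, fully faithful functor $\Phi:\mod\underline\Y\to\mod\underline\X$ which preserves projectives and sends $\F_\Y(f)$ to $\F_\X(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Complete $f$ to an exact triangle in $\underline\Y$, and rotate it in both directions to get a complex
$$
T=(\cdots\to\syz C\to A\to B\xrightarrow{f}C\to\syz^{-1}A\to\cdots)
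$$
in $\underline\Y$.
Up to isomorphism in $\underline\A$, any two consecutive arrows of $T$ come from a short exact sequence in $\gp\A$.
By Lemma \ref{exact}, the complexes $\lhom_\A(W,T)$ and $\lhom_\A(T,W)$ are exact for all $W\in\X$.
The first is $\h_T(W)$, and the second is $\Hom(\h_T,\h_W)$ by Yoneda's lemma.
Thus $\h_T$ is a complete resolution, and $\F_\X(f)$ is the cokernel of one of its differentials.

(2) Let $\E\subseteq\mod\underline\X$ consist of the modules $\F_\X(f)$ with $f$ in $\underline\Y$.
For such $f$ we have $\F_\X(f)|_{\underline\Y}=\F_\Y(f)$.
For every $G\in\mod\underline\X$, Yoneda's lemma shows that restriction gives a bijection
\begin{equation}\label{yoneda}
\Hom(\F_\X(f),G)\cong\Ker G(f)\cong\Hom(\F_\Y(f),G|_{\underline\Y}).
\end{equation}
Hence restriction is an equivalence $\E\to\mod\underline\Y$.
Let $\Phi$ be a quasi-inverse.
It is fully faithful, and it preserves representable functors, hence projectives.
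By \eqref{yoneda} the functor $\Hom(\Phi(-),G)\cong\Hom(-,G|_{\underline\Y})$ is left exact for each $G$, so $\Phi$ is right exact.

Finally, the exact complex $\cdots\to\h_A\to\h_B\to\h_C\to\F_\X(f)\to0$ given by $T$ lies in $\E$, and it restricts to a projective resolution of $\F_\Y(f)$.
So $\Phi$ carries this resolution to an exact complex.
Therefore the first left derived functor of $\Phi$ vanishes, and $\Phi$ is exact.
\end{proof}

The first theorem now follows.

\begin{proof}[Proof of Theorem \ref{A}]
Lemma \ref{Y} gives the equality $\Y=\syz^n\X$ and assertion (2).
If $f$ is a morphism of $\underline\X$, then $\syz^nf$ is a morphism of $\underline\Y$.
By Propositions \ref{syz} and \ref{embed}(1), the module $\F_\X(f)$ has the Gorenstein projective $(3n)$th syzygy $\F_\X(\syz^nf)$.
Together with Remark \ref{std}(4), this proves (1).
Assertion (3) is (1) applied to $\Y$, which satisfies $(\g_0)$.

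By (3) and Proposition \ref{embed}, $\Phi:\mod\underline\Y\to\gp(\mod\underline\X)$ is an exact functor of Frobenius categories preserving projectives.
It induces a triangle functor
$$
\underline\Phi:\underline{\mod\underline\Y}\longrightarrow\lgp(\mod\underline\X),
$$
which is full because $\Phi$ is.
Let $u:F\to G$ be a morphism in $\mod\underline\Y$, and let $p:Q\to G$ be an epimorphism with $Q$ projective.
If $\Phi u$ factors through a projective, then it factors through the epimorphism $\Phi p$.
As $\Phi$ is fully faithful, $u$ then factors through $p$.
Thus $\underline\Phi$ is faithful.

A Gorenstein projective object of $\mod\underline\X$ is a $(3n)$th syzygy of some $\F_\X(f)$.
It is therefore stably isomorphic to $\F_\X(\syz^nf)\cong\Phi(\F_\Y(\syz^nf))$, and $\underline\Phi$ is dense.
Combining the equivalence $\underline\Phi$ with (1) and (3) proves (4).
\end{proof}

\begin{rem}
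In \cite[Theorem 5.4]{MT} the equivalence is described as being induced by restriction, and this description can be recovered as well.
For $M\in\X$, Remark \ref{std}(3) shows that $\h_M|_{\underline\Y}$ is represented by $\syz^{-n}\syz^nM\in\Y$.
So restriction is an exact functor $\mod\underline\X\to\mod\underline\Y$ preserving projectives.
The induced triangle functor $\lgp(\mod\underline\X)\to\underline{\mod\underline\Y}$ is left inverse to the equivalence $\underline\Phi$, hence a quasi-inverse of it.
\end{rem}

\section{Regularity and singularities of type $(\aone)$}\label{sect4}

We turn to Theorem \ref{B}.
The first task is to express regularity in terms of morphisms.

\begin{dfn}
A morphism $f:B\to C$ in an additive category is {\em split} if $fgf=f$ for some $g:C\to B$.
This property is unaffected by passing to a full subcategory containing $B$ and $C$.
\end{dfn}

Over a Gorenstein local ring $R$ of dimension $d$, every $d$th syzygy is MCM, and $\cm(R)=\gp(\mod R)$.
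In particular $\syz$ is an autoequivalence of $\lcm(R)$.
If $R$ is complete, then $\lcm(R)$ is a Krull--Schmidt category.

\begin{prop}\label{split}
Let $R$ be a complete Gorenstein local ring of dimension $d$, and let $\X$ be a quasi-resolving subcategory of $\mod R$.
\begin{enumerate}[\rm(1)]
\item
A morphism $f$ of $\underline\X$ is split if and only if $\F_\X(f)$ is projective.
\item
The category $\underline\X$ is regular if and only if every morphism of $\underline{\X\cap\cm(R)}$ is split.
\item
Suppose that $\underline\X$ is regular, and let $M,N\in\X$ be indecomposable objects of $\lcm(R)$.
Then every nonzero element of $\lhom_R(M,N)$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $f:B\to C$, and let $I$ be the image of $\h_f$.
If $fgf=f$, then $I$ is the image of the idempotent $\h_{fg}$, so $\h_C/I$ is projective.
Conversely, let $\h_C/I$ be projective.
Then there is a retraction $\h_C\to I$.
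So $I$ is projective, and $\h_B\to I$ has a section.
The composite $\h_C\to I\to\h_B$ is $\h_g$ for some $g$, and $fgf=f$.

(2) By (1) and Proposition \ref{syz}, the module $\F_\X(f)$ has finite projective dimension exactly when $\syz^if$ is split for some $i\ge0$.
For the `if' part, take $i=d$.
For the `only if' part, note that the autoequivalence $\syz^i$ of $\lcm(R)$ reflects split morphisms.

(3) Let $f:M\to N$ be nonzero, and use (2) to choose $g$ with $fgf=f$.
Then $gf$ and $fg$ are nonzero idempotents of local rings, so both are identities.
\end{proof}

We shall quote the following standard results of commutative algebra.

\begin{rem}\label{ca}
\begin{enumerate}[(1)]
\item
(Tate, Gulliksen; see \cite[\S\S4.2 and 8.1]{Av}.)
Over a complete intersection $R$, the largest complexity of a module is $\codim R$, and the residue field attains it.
A local ring whose residue field has bounded Betti numbers is a hypersurface.
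\item
(See \cite[Theorem 4.2]{AvB}; the result goes back to \cite{ADS}.)
Over a complete intersection $R$, a module $M$ with $\Ext_R^2(M,M)=0$ has finite projective dimension.
\item
(Eisenbud \cite{E}; see \cite[Chapter 7]{Y}.)
Let $S=k[[x_0,\dots,x_d]]$ with maximal ideal $\n$, and let $0\ne w\in\n^2$.
A {\em matrix factorization} of $w$ is a $\mathbb{Z}/2$-graded free $S$-module $V$ of finite rank with an odd endomorphism $\delta$ such that $\delta^2=w$.
A morphism $(V,\delta)\to(U,\varepsilon)$ is an even map $u$ with $u\delta=\varepsilon u$.
It is {\em null-homotopic} if $u=\varepsilon s+s\delta$ for some odd $s$.
The homotopy category of matrix factorizations is equivalent to $\lcm(S/(w))$.
Each object is represented by a {\em reduced} factorization, meaning that $\delta V\subseteq\n V$.
Its syzygy is obtained by reversing the grading of $V$ and the sign of $\delta$.
\item
(Kn\"orrer \cite{K}; see \cite[Theorem (12.10)]{Y}.)
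If, in (3), the field $k$ is algebraically closed of characteristic zero, then $\lcm(S/(w))\cong\lcm(S[[y,z]]/(w+y^2+z^2))$.
\end{enumerate}
\end{rem}

The next proposition recognizes an $(\aone)$-singularity from a single module.
It is well known that the partial derivatives of $\delta$ are homotopies for those of $w$; see for instance \cite{DM}.
The morphism $u$ below resembles the cycles with which Dyckerhoff \cite[\S5.5]{D} produces the Clifford algebra of a nondegenerate quadratic form.
Here it serves to exclude a degenerate direction.

\begin{prop}\label{hess}
Let $k$ be an algebraically closed field of characteristic zero, let $S=k[[x_0,\dots,x_d]]$ with maximal ideal $\n$, and let $R=S/(w)$ with $0\ne w\in\n^2$.
Suppose that $\lcm(R)$ has a nonzero object $M$ such that all nonzero morphisms $M\to M$ and $M\to\syz M$ are isomorphisms.
Then $R$ is an $(\aone)$-singularity.
\end{prop}

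\begin{proof}
Represent $M$ by a reduced matrix factorization $(V,\delta)$, and note that $V\ne0$.
Fix a homogeneous basis of $V$, and write $\equiv$ for congruence of matrices modulo $\n$.
Between reduced factorizations, a null-homotopic morphism is zero modulo $\n$, and consequently a homotopy equivalence is invertible modulo $\n$.
In particular multiplication by $x_i$ is not a homotopy equivalence.
By hypothesis it is then null-homotopic:
\begin{equation}\label{htpy}
x_i=\delta s_i+s_i\delta\quad\text{with $s_i$ odd}\qquad(0\le i\le d).
\end{equation}

Assume that the quadratic part of $w$ is degenerate.
After a linear change of variables, it does not involve $x_0$.
Let a prime denote $\partial/\partial x_0$, applied to matrices entry by entry.
Then $w'\in\n^2$, say $w'=\sum_ia_ix_i$ with $a_i\in\n$.
Differentiating $\delta^2=w$ gives $\delta\delta'+\delta'\delta=w'$.
Hence the odd map
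$$
u=\delta'-\sum_ia_is_i
$$
satisfies $\delta u+u\delta=0$, so it defines a morphism $M\to\syz M$.
Observe that $u\equiv\delta'$ and $\delta\equiv0$.
Differentiating $\delta^2=w$ twice, and \eqref{htpy} for $i=0$ once, we get
$$
2u^2\equiv w''\equiv0\qquad\text{and}\qquad us_0+s_0u\equiv1.
$$
Thus $u$ is neither invertible nor zero modulo $\n$.
The morphism it defines is neither an isomorphism nor zero, contrary to the hypothesis.

So the quadratic part of $w$ is nondegenerate, and we may take it to be $\sum_ix_i^2$.
The formal Morse lemma now finishes the proof.
Explicitly, if $w=\sum_ix_i^2+\sum_ix_ib_i$ with $b_i\in\n^r$ and $r\ge2$, then the substitution $x_i\mapsto x_i-b_i/2$ gives an expression of the same form with $r+1$ in place of $r$.
The composites of these substitutions converge to an automorphism of $S$ taking $w$ to $\sum_ix_i^2$.
\end{proof}

We are ready to prove the second theorem.
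The use of Kn\"orrer periodicity and the finiteness argument in (1) $\Rightarrow$ (3) follow \cite{MT}.
The passage from finiteness to bounded Betti numbers is due to Herzog \cite{He}.

\begin{proof}[Proof of Theorem \ref{B}]
Each of the four conditions implies that $R$ is Gorenstein, so Proposition \ref{split} is available throughout.

(4) $\Rightarrow$ (2):
We show that every morphism of $\lcm(R)$ is split.
By Proposition \ref{split}(1)(2), this gives both (2) and the last assertion of the theorem.
By Remark \ref{ca}(4) we may take $R=k[[x]]/(x^2)$ or $R=k[[x,y]]/(xy)$.
The only nonfree indecomposable MCM module is $k$ in the first case.
In the second case there are two, $R/(x)$ and $R/(y)$ \cite[Chapter 9]{Y}, and there is no nonzero homomorphism from either to the other.
Each of these modules has stable endomorphism ring $k$; for instance, multiplication by $y$ on $R/(x)$ factors through $R$.
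So $\lcm(R)$ is equivalent as an additive category to $\mod k$ or $\mod k\times\mod k$, where every morphism is split.

(2) $\Rightarrow$ (1):
The subcategory $\cm(R)$ is resolving.

(1) $\Rightarrow$ (3):
Put $K=\syz^dk$, and let $M$ be an indecomposable object of $\lcm(R)$.
As $\syz^{-d-1}M$ is not free, Remark \ref{std}(3) gives
$$
\lhom_R(M,K)\cong\lhom_R(\syz^{-d}M,k)\cong\Ext_R^1(\syz^{-d-1}M,k)\ne0.
$$
By Proposition \ref{split}(3), $M$ is isomorphic in $\lcm(R)$ to an indecomposable summand of $K$.
So $\lcm(R)$ has only finitely many indecomposable objects up to isomorphism.
Since $\syz$ permutes them, $\syz^pK\cong K$ in $\lcm(R)$ for some $p>0$, and the Betti numbers of $k$ are bounded.
By Remark \ref{ca}(1), $R$ is a hypersurface and the module $K\in\cm(R)$ has maximal complexity.

(3) $\Rightarrow$ (4):
Put $c=\codim R\ge1$.
Let $\X$ be a resolving subcategory that contains a module of complexity $c$ and for which $\underline\X$ is regular.
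The $d$th syzygy of this module has an indecomposable summand $M$ of complexity $c$.
Then $M$ is a nonfree MCM module, and all the $\syz^iM$ with $i\ge0$ lie in $\X$ and are indecomposable in $\lcm(R)$.
Remarks \ref{std}(3) and \ref{ca}(2) give
$$
\lhom_R(\syz^2M,M)\cong\Ext_R^2(M,M)\ne0,
$$
so $\syz^2M\cong M$ in $\lcm(R)$ by Proposition \ref{split}(3).
Hence $M$ has bounded Betti numbers, and $c=1$.
By Cohen's structure theorem, $R\cong k[[x_0,\dots,x_d]]/(w)$ with $0\ne w\in\n^2$.
Proposition \ref{split}(3) shows that $M$ satisfies the hypothesis of Proposition \ref{hess}, and so $R$ is an $(\aone)$-singularity.
\end{proof}

\end{document}
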